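\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\C}{\mathfrak C}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{The Schr\"oder-Bernstein property for saturated models\\ without superstability}
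\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of models has the \emph{Schr\"oder-Bernstein (SB) property} if any two of its members that embed elementarily in each other are isomorphic. We prove that the a-saturated models of a countable stable theory have the SB property if and only if the theory has no nomadic types. Goodrick and Laskowski proved this for superstable theories and left the strictly stable case open. For languages of any size, we prove that the $(2^{|T|})^+$-saturated models of $T$ have the SB property if and only if $T$ is stable and has no nomadic types. Along the way we classify the a-saturated models of every countable, stable, non-multidimensional theory.
\end{abstract}

\section{Introduction}

Let $T$ be a complete first-order theory. A class of models of $T$ has the \emph{Schr\"oder-Bernstein (SB) property} if elementarily bi-embeddable members of the class are always isomorphic. One expects this when the models are determined by dimensions, since an embedding cannot decrease a dimension. However, an embedding may permute the dimensions, and if it moves one of them along an infinite orbit then there is space for a counterexample. Accordingly, a nonalgebraic stationary type $p$ is called \emph{nomadic} if there is an automorphism $f$ of the monster model such that $f^n(p)\perp p$ for all $n\ge1$.

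Nurmagambetov \cite{Nur} showed that the models of an $\omega$-stable theory have the SB property exactly when the theory is non-multidimensional (nmd). Goodrick \cite{Goo} introduced nomadic types, and showed that the SB property for the class of all models implies superstability. He also proved the following, which is recorded as Theorem~1.1 of \cite{GL2}.

\begin{Theorem}[Goodrick]\label{unstable}
For every unstable theory and every cardinal $\lambda$, there are infinitely many $\lambda$-saturated models that are pairwise bi-embeddable and pairwise nonisomorphic.
\end{Theorem}

Goodrick and Laskowski treated countable weakly minimal theories in \cite{GL1}. In \cite[Theorem~3.11]{GL2} they proved that the a-saturated models of a \emph{superstable} theory have the SB property if and only if there are no nomadic types, and they suggested that this might hold in every stable theory. The more recent papers \cite{ABC,BCG} concern the class of all models of a real-valued theory. We know of no progress on the strictly stable question.

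We answer that question for countable theories (Theorem~\ref{main}). It follows that the $\aleph_1$-saturated models of an arbitrary countable theory have the SB property if and only if the theory is stable and has no nomadic types. For an uncountable theory we obtain the same equivalence for $(2^{|T|})^+$-saturated models (Theorem~\ref{main2}). In both settings, the SB property can be achieved by naming constants if and only if $T$ is stable and nmd (Theorem~\ref{eventual}). We do not settle the question for the a-saturated models of every uncountable stable theory. That case is reduced to Question~\ref{question}, which mentions only orthogonality of types.

The proof in \cite{GL2} rests on regular types, and a strictly stable theory may have too few of them. For example, in the theory of a free module of infinite rank over a countable atomless Boolean ring, the generic type is orthogonal to every regular type. For modules one can appeal to Bumby's theorem \cite{Bum} that bi-embeddable injective modules are isomorphic, but that argument needs direct complements. The model-theoretic substitute for complements is the three-model lemma, which Shelah \cite{Sh839} singles out as a missing step in the main gap for $\aleph_1$-saturated models.

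We avoid the three-model lemma. In place of the set of regular types we use a complete Boolean algebra $\B$ of orthogonality classes. The key result is Theorem~\ref{strong}: if $T$ is countable and nmd, then automorphisms that fix $\acl^{eq}(\emptyset)$ act trivially on $\B$. Each a-saturated model then determines a partition of $1$ in $\B$, indexed by cardinals, and this partition is a complete invariant (Theorem~\ref{classify}). The SB property follows from a recurrence argument in the style of Poincar\'e.

The overall plan, which is to compare dimensions over a low a-prime substructure, comes from \cite{GL2}. Dimension theory without regular types goes back to Shelah \cite[V.5]{Sh} and Hern\'andez \cite{Her}; see also Hyttinen \cite{Hyt}, and Hart, Pillay and Starchenko \cite{HPS}, who prove the main gap for a-saturated models of one-based theories. We have not been able to consult \cite{Her}. Forms of the preparatory Lemmas~\ref{cover}--\ref{transfer} and of Proposition~\ref{meet} may well appear there, and we claim no priority for them.

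Section~2 develops dimensions in an arbitrary stable theory. Section~3 constructs $\B$ and proves the invariance theorem, and Section~4 classifies the a-saturated models. Sections~5 and~6 contain the results on the SB property.

\textbf{Except where we say otherwise, $T$ is complete and stable, and its language may have any cardinality.} We work in a monster model $\C=\C^{eq}$, and put $G=\Aut(\C/\acl(\emptyset))$. Let $\kappa=\kappa_r(T)$, so that $\kappa\le|T|^+$. \emph{Small} means of size less than $\kappa$. An \emph{a-model}, or a-saturated model, is a model realizing all strong types over its small subsets. For countable strictly stable $T$ these are the $\aleph_1$-saturated models. We write $M[A]$ for an a-prime model over $M\cup A$.

A \emph{type} is a global type of a small tuple, and we identify $\stp(c/A)$ with its global nonforking extension. A type $p$ is \emph{based on} $A$ if it does not fork over $A$, and $p|A$ is its restriction to $\acl(A)$. We write $S(M)$ for the set of types based on $M$, and $p^{(n)}$ for the $n$-th Morley power of $p$. For a family $\X$ of types, $\X^\perp$ is the set of types orthogonal to every member of $\X$.

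\section{Dimensions without regular types}

Recall that $d$ \emph{dominates} $c$ over $A$ if $Z\ind_A d$ implies $Z\ind_A c$ for all $Z$. We use the following standard facts freely. See \cite[Chapter~1]{Pil} and \cite[Chapters III--V]{Sh}; the last item is \cite[IV.4.18]{Sh}.

\begin{Fact}\label{facts}
Let $M$ be an a-model.
\begin{enumerate}
\item The type of a small tuple does not fork over some small subset of its domain, and has no chain of $\kappa$ successive forking extensions. Hence if $I$ is an $A$-independent set of small tuples and $Z$ is any set, then $(I\setminus I_0)\ind_A ZI_0$ for some $I_0\subseteq I$, where $I_0$ is small if $Z$ is small and $|I_0|\le|Z|$ otherwise.
\item $M[A]$ exists, and $A$ dominates $M[A]$ over $M$.
\item Types $p,q\in S(M)$ are orthogonal if and only if all realizations of $p|M$ and $q|M$ are independent over $M$. Types $p,q$ based on a set $A$ are orthogonal if and only if, for all $n$, all realizations of $p^{(n)}|A$ and $q^{(n)}|A$ are independent over $A$. A type orthogonal to every $q_i$ is orthogonal to $\bigotimes_i q_i$.
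\item If $A\subseteq B$ and $cd\ind_A B$, then $d$ dominates $c$ over $A$ if and only if it does so over $B$. If $d$ dominates $c$ over $M$, then $\tp(d/M)^\perp\subseteq\tp(c/M)^\perp$.
\item An a-model containing $A$ is a-prime over $A$ if and only if it is a-atomic over $A$ and contains no $A$-indiscernible set of size greater than $\kappa$.
\end{enumerate}
\end{Fact}

These facts, and so all results of this section, remain true if $\kappa$ is replaced by any larger regular cardinal.

For $\X\subseteq S(M)$, an \emph{$\X$-sequence over $M$} is an $M$-independent set each of whose members realizes $q|M$ for some $q\in\X$.

\begin{Lemma}\label{cover}
Let $M$ be an a-model, $\X\subseteq S(M)$, and $c$ a small tuple. There are a small $\X$-sequence $J$ over $M$ and a model $M'=M[J]$ such that $\tp(c/M')\in\X^\perp$.
\end{Lemma}

\begin{proof}
Begin with $J=\emptyset$. As long as some realization of some $q|MJ$, with $q\in\X$, forks with $c$ over $MJ$, add it to $J$. This stops after fewer than $\kappa$ steps. Choose $M'=M[J]$ inside $M^*=M[Jc]$. If $q\in\X$ and $b\models q|M'$, then $b\ind_M Jc$ by the choice of $J$. So $b\ind_M M^*$, and hence $b\ind_{M'}c$.
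\end{proof}

\begin{Lemma}\label{dominate}
If $c$ is small, $D\subseteq E$, and $\stp(c/E)\perp\stp(c/D)$, then $E$ dominates $c$ over $D$.
\end{Lemma}

\begin{proof}
Put $p=\stp(c/D)$, and let $Z$ be finite with $Z\ind_D E$. Choose an a-model $M\supseteq D$ with $M\ind_D EcZ$. Lemma~\ref{cover} gives a Morley sequence $J$ in $p$ over $M$ and $M'=M[J]$ with $\tp(Z/M')\perp p$. After moving $M'$ over $MZ$, we may assume that $M'\ind_{MZ}E$. Then $J\ind_M E$, so $J\ind_{ME}c$ by the hypothesis. Thus $J\ind_M c$, and so $M'\ind_M c$. Now $c\models p|M'$, so $c\ind_{M'}Z$, and therefore $c\ind_D Z$.
\end{proof}

\begin{Lemma}\label{transfer}
Let $M$ be an a-model, $\X\subseteq S(M)$, and $c$ a small tuple with $\X^\perp\subseteq\tp(c/M)^\perp$. Then some small $\X$-sequence over $M$ dominates $c$ over $M$.
\end{Lemma}

\begin{proof}
Take $J$ and $M'$ from Lemma~\ref{cover}. Then $\tp(c/M')\perp\tp(c/M)$, so $M'$ dominates $c$ over $M$ by Lemma~\ref{dominate}. Also $J$ dominates $M'$ over $M$.
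\end{proof}

\begin{Lemma}\label{middle}
Let $M$ be an a-model, let $J_1,J_2$ be small with $J_1\ind_M J_2$, and let $M''=M[J_2]\preceq M'=M[J_1J_2]$. If $s\in S(M)$ is orthogonal to $\tp(J_1/M)$, then $s\perp\tp(e/M'')$ for every small tuple $e$ from $M'$.
\end{Lemma}

\begin{proof}
If $b\models s|M''$, then $b\ind_{MJ_2}J_1$ by orthogonality. Hence $b\ind_M J_1J_2$, so $b\ind_M M'$, and so $b\ind_{M''}e$.
\end{proof}

We measure a type inside a model from below and from above.

\begin{Definition}
Let $N$ be an a-model and $q\in S(N)$.
\begin{enumerate}
\item $q$ \emph{has room over} $A\subseteq N$ if $q|AE$ is realized in $N$ for every small $E\subseteq N$. For nonalgebraic $q$, $\dim(q,N)$ is the least size of a set over which $q$ does not have room.
\item A set $X\subseteq N$ \emph{spans} $q$ in $N$ if $q$ is based on $X$ and $q|X\vdash q|N$.
\end{enumerate}
\end{Definition}

Always $\kappa\le\dim(q,N)\le|N|$. By Fact~\ref{facts}(1), for $\mu\ge\kappa$ we have $\dim(q,N)\ge\mu$ if and only if $N$ contains a Morley sequence of length $\mu$ in $q$ over a small subset on which $q$ is based. In particular, dimensions do not decrease in elementary extensions.

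\begin{Lemma}\label{room}
Let $N$ be an a-model, $\X\subseteq S(N)$, and $p\in S(N)$ with $\X^\perp\subseteq p^\perp$. If every member of $\X$ has room over $A$, then so does $p$.
\end{Lemma}

\begin{proof}
Let $c\models p|N$, and let $J$ be as in Lemma~\ref{transfer}. Given a small $E\subseteq N$, choose a small $D$ with $E\subseteq D\subseteq N$ and $cJ\ind_D N$. Realize $\tp(J/N)|AD$ by some $J'$ in $N$, one member at a time. Then choose $c'$ in $N$ with $\stp(c'J'/D)=\stp(cJ/D)$. Since $J'$ dominates $c'$ over $D$ and $A\ind_D J'$, we have $c'\models p|AD$.
\end{proof}

\begin{Lemma}\label{span}
Let $N$ be an a-model and $\mu\ge\kappa$. Let $\Y$ be the set of types in $S(N)$ that are spanned in $N$ by a set of size at most $\mu$.
\begin{enumerate}
\item If $q\in\Y$ and $\dim(r,N)>\mu$, then $q\perp r$.
\item If $\dim(r,N)\le\mu$, then $r\notin\Y^\perp$.
\item If $p\in S(N)$ and $\Y^\perp\subseteq p^\perp$, then $p\in\Y$.
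\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $X$ span $q$, with $|X|\le\mu$. Suppose that $b\models q|N$ and $d\models r|N$ are dependent over $N$, and choose a small $D\subseteq N$ with $bd\ind_D N$. Let $d'$ realize $r|XD$ in $N$. Choose $b'$ with $\stp(b'd'/D)=\stp(bd/D)$ and $b'\ind_{Dd'}X$. Then $b'\models q|XD$, so $b'\models q|N$. But $b'$ forks with $d'$ over $D$, a contradiction.

(2) Choose $X\subseteq N$ of size at most $\mu$ such that $r$ is based on $X$ and $r|X$ is omitted in $N$. Starting from $r|X$, pass to forking extensions over finitely many more parameters from $N$ for as long as possible. After fewer than $\kappa$ steps we reach a set $X'$ with $X\subseteq X'\subseteq N$ and $|X'|\le\mu$, and a tuple $c\models r|X$ such that $X'$ spans $r'=\stp(c/X')$.

Suppose that $r'\perp r$. Choose small sets $D\subseteq X$ and $E\subseteq X'$ with $D\subseteq E$, $c\ind_E X'$, $E\ind_D X$, and $r$ based on $D$. By Lemma~\ref{dominate}, $E$ dominates $c$ over $D$. Hence any realization of $\stp(c/E)$ in $N$ is independent from $X$ over $D$, and so realizes $r|X$. This is a contradiction.

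(3) Let $c\models p|N$. By Lemma~\ref{transfer}, $c$ is dominated over $N$ by a small independent set $J$ of realizations of types $r_i\in\Y$. Choose a small $D\subseteq N$ with $cJ\ind_D N$. Let $X\subseteq N$ have size at most $\mu$, contain $D$, span each $r_i$, and contain a Morley sequence of length $\kappa$ in each $r_i$ over $D$.

We show by induction on $n$ that $X$ spans every product of $n$ of the $r_i$. Let $\bar bb$ realize such a product over $X$, where $b\models r_i|X\bar b$. By induction $\bar b\ind_X N$. Suppose that $b$ forks with some $d\in N$ over $X\bar b$. Choose a small $E$ with $D\subseteq E\subseteq X$ and $\bar bbd\ind_E X$. The Morley sequences in $X$ provide a realization $\bar b'$ of $\stp(\bar b/E)$ in $X$. Both $\bar b$ and $\bar b'$ are independent from $d$ over $E$. So there is $b'$ with
\[
\stp(\bar b'b'd/E)=\stp(\bar bbd/E)\quad\text{and}\quad b'\ind_{E\bar b'd}X.
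\]
As $d\ind_{E\bar b'}X$ and $b'\ind_E\bar b'$, we get $b'\models r_i|X$, and so $b'\models r_i|N$. But $b'$ forks with $d$ over $E\bar b'$. This contradiction completes the induction, and shows that $X$ spans $\tp(J/N)$.

Now let $c'\models p|X$. Choose $J'$ with $\stp(c'J'/D)=\stp(cJ/D)$ and $J'\ind_{Dc'}X$. Then $J'\ind_D X$, so $J'\ind_D N$, and $c'\ind_D N$ by domination. Thus $X$ spans $p$.
\end{proof}

The next lemma takes the place of the three-model lemma.

\begin{Lemma}\label{inside}
Let $N$ be an a-model and $c\in N$. Suppose that $q$ is based on $A\subseteq N$ and has room over $A$. If some realization of $q^{(n)}|A$ forks with $c$ over $A$, then some realization in $N$ does.
\end{Lemma}

\begin{proof}
Let $K$ be such a realization. Lemma~\ref{cover} gives a Morley sequence $J$ in $q$ over $N$ and $N'=N[J]$ with $\tp(K/N')\perp q$. Choose small sets $E\subseteq N'$, $D\subseteq N$ and $D_0\subseteq A$, in that order, so that
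\[
K\ind_E N',\qquad c\in D,\qquad E\ind_D N,\qquad KD\ind_{D_0}A.
\]
Adding $D_0$ to $D$ and then $D$ to $E$ preserves these relations, so assume $D_0\subseteq D\subseteq E$. Note that $K$ forks with $c$ over $D_0$. Also $\stp(K/D_0)=q^{(n)}$ is orthogonal to $\stp(K/E)$, so $E$ dominates $K$ over $D_0$ by Lemma~\ref{dominate}.

Since $J$ dominates $E$ over $N$, we have $q^\perp\subseteq\tp(E/N)^\perp$. By Lemma~\ref{room}, some $E'$ in $N$ realizes $\tp(E/N)|AD$. Then $E'\ind_{D_0}A$. Choose $K'$ in $N$ with $\stp(K'E'/D)=\stp(KE/D)$. By domination $K'\ind_{D_0}A$, so $K'\models q^{(n)}|A$. As $K'$ forks with $c$ over $D_0$, it also does so over $A$.
\end{proof}

\begin{Proposition}\label{basis}
Let $M\preceq N$ be a-models, let $q\in S(M)$ be nonalgebraic, and let $\mu\ge\kappa$. Suppose that $N$ contains a Morley sequence of length $\mu$ in $q$ over $M$, and that a set $X$ of size at most $\mu$ spans $q$ in $N$. Then $N$ contains a Morley sequence $I$ in $q$ over $M$ such that $|I|=\mu$ and $MI$ spans $q$ in $N$.
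\end{Proposition}

\begin{proof}
Say that a Morley sequence $I$ in $q$ over $M$ \emph{covers} $c$ if no realization of any $q^{(n)}|MI$ forks with $c$ over $MI$. This property is preserved when $I$ is extended to a longer Morley sequence.

By Fact~\ref{facts}(1), $q$ has room over $MI$ whenever $I\subseteq N$ and $|I|<\mu$. So for such a Morley sequence $I$ and any finite $c\in N$, fewer than $\kappa$ applications of Lemma~\ref{inside} extend $I$ inside $N$ to a sequence covering $c$, by adding a small set.

List the finite tuples from $X$ as $(c_i:i<\mu)$. At stage $i$, add one new member to $I$ and then cover $c_i$. Since $\kappa$ is regular, $|I|<\mu$ at every stage. For the final $I$, any $b\models q|MI$ is independent from $X$ over $MI$. So $b\models q|X$, and hence $b\models q|N$.
\end{proof}

\section{Supports in non-multidimensional theories}

\textbf{In this section and the next, $T$ is nmd.} That is, every nonalgebraic type is nonorthogonal to some type based on $\emptyset$. Write $p\le q$ if $q^\perp\subseteq p^\perp$.

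\begin{Lemma}\label{cc}
No type is nonorthogonal to each of $\kappa$ pairwise orthogonal types. Every family of pairwise orthogonal nonalgebraic types has size at most $2^{|T|}$.
\end{Lemma}

\begin{proof}
Realizations of pairwise orthogonal types over an a-model are independent, so fewer than $\kappa$ of them fork with a given small tuple. This gives the first statement. The second follows because there are at most $2^{|T|}$ types of finite tuples based on $\emptyset$.
\end{proof}

\begin{Lemma}\label{weakmeet}
Let $M$ be an a-model and let $p,q\in S(M)$ be nonorthogonal. Then some nonalgebraic type is orthogonal to every member of $S(M)\cap(p^\perp\cup q^\perp)$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{cover} to this family and to $c\models p|M$, obtaining $J$ and $M'$. It suffices to show that $c$ is not in $M'$. Write $J=J_1\cup J_2$, a disjoint union, with $\tp(J_1/M)\perp p$ and $\tp(J_2/M)\perp q$. Let $M''=M[J_2]\preceq M'$. If $c$ were in $M'$, then $\tp(c/M'')\perp p$ by Lemma~\ref{middle}. By Lemma~\ref{dominate}, $M''$ and hence $J_2$ would dominate $c$ over $M$, giving $p\perp q$.
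\end{proof}

\begin{Proposition}\label{meet}
Types $p$ and $q$ are nonorthogonal if and only if there is a nonalgebraic $r$ with $r\le p$ and $r\le q$.
\end{Proposition}

\begin{proof}
Given such an $r$, $p\perp q$ would imply $p\perp r$ and then $r\perp r$. For the converse, suppose that $p\not\perp q$ and that there is no such $r$. We build an increasing chain of a-models $M_\alpha$, for $\alpha<(2^{|T|})^+$, with $p,q\in S(M_0)$.

Given $M_\alpha$, apply Lemma~\ref{weakmeet} to $p,q$ over $M_\alpha$ to get $r_\alpha$. By assumption, $r_\alpha$ is nonorthogonal to some $s_\alpha\in p^\perp\cup q^\perp$. Apply the lemma to $r_\alpha,s_\alpha$ over an a-model containing $M_\alpha$ to get $r'_\alpha$. Choose $M_{\alpha+1}$ so that $r'_\alpha$ is based on it.

Since $s_\alpha$ is orthogonal to $p$ or to $q$, so is $r'_\alpha$. Hence for $\beta>\alpha$ we have $r_\beta\perp r'_\alpha$, and therefore $r'_\beta\perp r'_\alpha$. This contradicts Lemma~\ref{cc}.
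\end{proof}

Thus the nonalgebraic types form a separative preorder under $\le$, in which incompatibility is orthogonality.

\begin{Definition}
Let $\B$ be the Boolean completion of this preorder. The \emph{support} $[p]$ of a nonalgebraic type $p$ is its image in $\B$. Algebraic types have support $0$.
\end{Definition}

The group $\Aut(\C)$ acts on $\B$. Every element of $\B$ is a join of at most $2^{|T|}$ supports. We have $p\perp q$ if and only if $[p]\wedge[q]=0$, and $[p^{(n)}]=[p]$. Writing $[\X]=\bigvee_{q\in\X}[q]$, we have $[p]\le[\X]$ if and only if $\X^\perp\subseteq p^\perp$.

\begin{Lemma}\label{pull}
Let $N$ be an a-model, $p\in S(N)$ and $\Y\subseteq S(N)$. If $[p]\not\le[\Y]$, then there is $r\in S(N)$ with $0\ne[r]\le[p]-[\Y]$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{cc}, $t=[p]-[\Y]$ equals $[p]-[\Y_0]$ for some small $\Y_0\subseteq\Y$. So there is a small $D\subseteq N$ such that $\Aut(\C/\acl(D))$ fixes $t$. Take any nonalgebraic type with support below $t$. By a-saturation, one of its conjugates over $\acl(D)$ is based on $N$.
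\end{proof}

\begin{Definition}
$T$ is \emph{strongly nmd} if $p\not\perp\sigma(p)$ for every nonalgebraic $p$ and every $\sigma\in G$.
\end{Definition}

This holds exactly when $G$ acts trivially on $\B$. Indeed, if $\sigma$ moves an element of $\B$, then after taking a complement if necessary we find $t$ with $t-\sigma t\ne0$. The element $t-\sigma t$ is disjoint from its image under $\sigma$.

For regular types, nonorthogonality to all $G$-conjugates follows from nmd by transitivity. We have no transitivity here. Instead, from a type orthogonal to one of its $G$-conjugates we will construct a type orthogonal to $\emptyset$, one formula at a time.

For the rest of this section, $\varphi(x;y)$ denotes a formula without parameters, and $\Delta$ denotes a finite set of such formulas in a fixed finite tuple $x$. We write $r{\restriction}\Delta$ for the restriction of the global type $r(x)$ to instances of formulas in $\Delta$.

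\begin{Definition}
Types $r(x)$ and $q(y)$ are \emph{$\varphi$-linked} if $r(x)\cup q(y)$ is consistent both with $\varphi(x;y)$ and with $\neg\varphi(x;y)$.
\end{Definition}

If $r,q\in S(M)$, it is equivalent to require this of $r|M\cup q|M$. This is because any pair realizing $r|M\cup q|M$ has a nonforking extension of its type to $\C$.

\begin{Lemma}\label{few}
For each $\varphi$ there is $k(\varphi)<\omega$ such that no type, in either variable, is $\varphi$-linked to more than $k(\varphi)$ pairwise orthogonal types.
\end{Lemma}

\begin{proof}
Suppose that $r(x)$ is $\varphi$-linked to $2n$ pairwise orthogonal types $q_i(y)$, all based on a model $M$. Replacing $\varphi$ by $\neg\varphi$ if necessary, we may assume that $\neg\varphi\in r\otimes q_i$ for $i\le n$. Let $c\models r|M$, and choose $e_i\models q_i|M$ with $\varphi(c;e_i)$ for $i\le n$. The $e_i$ are independent over $M$.

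Let $c_j$ realize $\stp(c/Me_{\le j})$ independently from $e_{>j}$. Then $c_j\ind_M e_i$ for $i>j$. So $\varphi(c_j;e_i)$ holds if and only if $i\le j$, and stability bounds $n$. The other variable is handled symmetrically.
\end{proof}

Put $k(\Delta)=1+\sum_{\varphi\in\Delta}k(\varphi)$. The next lemma shrinks the support of a type without changing its $\Delta$-part.

\begin{Lemma}\label{shrink}
Let $t_1,\dots,t_m\in\B$ be pairwise disjoint. For any $r(x)$ and $\Delta$, there is $r'(x)$ such that $r'{\restriction}\Delta=r{\restriction}\Delta$, $[r']\le[r]$, and $[r']$ meets at most $k(\Delta)$ of the $t_i$.
\end{Lemma}

\begin{proof}
Suppose that $[r]$ meets more than $k(\Delta)$ of the $t_i$. By Lemma~\ref{few}, it meets some $t=t_i$ such that no type with support below $t$ is $\varphi$-linked to $r$ for any $\varphi\in\Delta$. We find $r'$ with $r'{\restriction}\Delta=r{\restriction}\Delta$ and $[r']\le[r]-t$. At most $m$ such steps prove the lemma.

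Choose an a-model $M$ on which $r$ is based, such that each of $t$, $\neg t$ and $\neg[r]$ is a join of supports of members of $S(M)$. Let $c\models r|M$. Apply Lemma~\ref{cover} to $c$ and the family of those $q\in S(M)$ for which $[q]\le t$ or $q\perp r$. We obtain $M'=M[J_1J_2]$, where $J_1\ind_MJ_2$, $[\tp(J_1/M)]\le t$ and $\tp(J_2/M)\perp r$. The type $r'=\tp(c/M')$ satisfies $[r']\le[r]-t$.

Let $M''=M[J_2]\preceq M'$. Since $\tp(J_2/M)\perp r$, we have $c\models r|M''$. Let $\varphi(x;y)\in\Delta$ and $e\in M'$. By Lemma~\ref{middle}, $q=\tp(e/M'')$ is orthogonal to every member of $S(M)$ with support below $\neg t$. So $[q]\le t$, and $r$ and $q$ are not $\varphi$-linked. Hence $\varphi(c;e)$ has the same truth value as $\varphi(c';e)$ for $c'\models r|M'$. Thus $r$ and $r'$ contain the same instances of $\Delta$ over $M'$. Both types are definable over $M'$, so $r'{\restriction}\Delta=r{\restriction}\Delta$.
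\end{proof}

\begin{Lemma}\label{thin}
Suppose that $p\perp\sigma(p)$, where $p$ is nonalgebraic and $\sigma\in G$. Let $[r]\le[p]$. For any $\Delta$ and $m<\omega$, there are $r'$ and $\sigma_1,\dots,\sigma_m\in G$ such that $r'{\restriction}\Delta=r{\restriction}\Delta$, $[r']\le[p]$, and the types $\sigma_i(r')$ are pairwise orthogonal.
\end{Lemma}

\begin{proof}
Let $U$ be the compact space of ultrafilters on $\B$ that contain $[p]$. We first show that each $u\in U$ has an infinite $G$-orbit. Otherwise there is $\ell\ge1$ such that $\tau^\ell$ fixes $u$ for every $\tau\in G$. Let $a$ enumerate the canonical base of $p$, and let $a'$ realize $\stp(a)$ independently from $a\sigma(a)$. By shifting Morley sequences indexed by $\mathbb Z$, we find $\tau_1,\tau_2\in G$ with $\tau_1^\ell(a)=a'$ and $\tau_2^\ell(a')=\sigma(a)$. Then $\tau_2^\ell\tau_1^\ell$ fixes $u$ and maps $p$ to $\sigma(p)$. So $u$ contains the disjoint elements $[p]$ and $[\sigma(p)]$, which is impossible.

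Call $t\le[p]$ \emph{thin} if there are $\sigma_1,\dots,\sigma_m\in G$ with the $\sigma_i(t)$ pairwise disjoint. Neumann's separation lemma \cite{Neu} says that a finite set of points with infinite orbits can be moved off any given finite set. So for each finite $F\subseteq U$ there are $\sigma_1,\dots,\sigma_m\in G$ with the sets $\sigma_i(F)$ pairwise disjoint. Choose pairwise disjoint $d_i\in\B$ such that $d_i$ belongs to every member of $\sigma_i(F)$. Then $[p]\wedge\bigwedge_i\sigma_i^{-1}(d_i)$ is thin and belongs to every member of $F$.

Let $k=k(\Delta)$. By compactness of $U^k$, there is a finite set $\Theta$ of thin elements such that any $k$ members of $U$ contain a common element of $\Theta$. Partition $[p]$ into the atoms of the finite algebra that $\Theta$ generates below $[p]$. Any $k$ of these atoms lie below a single element of $\Theta$. Now apply Lemma~\ref{shrink} to this partition.
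\end{proof}

\begin{Lemma}\label{detect}
If $r(x)$ is nonalgebraic, then some $r^{(n)}$ is $\varphi$-linked, for some $\varphi$, to a type based on $\emptyset$.
\end{Lemma}

\begin{proof}
By nmd, $r\not\perp q$ for some type $q$ of a finite tuple that is based on $\emptyset$. Let $A$ be the canonical base of $r$. For some $j$ there are $\bar c\models r^{(j)}|A$ and $\bar z\models q^{(j)}|A$ that are dependent over $A$. Choose a model $M\supseteq A$ with $M\ind_A\bar c\bar z$, and an infinite Morley sequence $I$ in $r$ over $M\bar c\bar z$.

Since $A\subseteq\dcl(I)$, the tuple $\bar z$ forks with $\bar cI$ over $\emptyset$. So there are a finite $\bar c'\subseteq\bar cI$, a tuple $b\in\acl(\emptyset)$ and a formula $\varphi$ such that $\varphi(\bar c';\bar zb)$ holds, but $\varphi(\bar c';\bar z'b)$ fails when $\bar z'\models q^{(j)}|M\bar c'$. Here $\bar c'\models r^{(n)}|M$ for some $n$, and $\tp(\bar zb/M)$ is based on $\emptyset$.
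\end{proof}

\begin{Theorem}\label{strong}
Every countable nmd theory is strongly nmd.
\end{Theorem}

\begin{proof}
Suppose that $p\perp\sigma(p)$, where $p$ is nonalgebraic and $\sigma\in G$. We may assume that $p=p(x)$ is a type of a finite tuple. List as $(\varphi_i:i<\omega)$ all formulas of the form $\varphi(x_1,\dots,x_n;z)$, where each $x_j$ is a copy of $x$. Let $n_i$ be the value of $n$ for $\varphi_i$.

We construct types $r_i(x)$ with $[r_i]\le[p]$, and finite sets $\Delta_0\subseteq\Delta_1\subseteq\cdots$ whose union contains every formula $\psi(x;y)$. We require that $r_{i+1}{\restriction}\Delta_i=r_i{\restriction}\Delta_i$, and that
\begin{itemize}
\item[$(*)_i$] if $r{\restriction}\Delta_{i+1}=r_{i+1}{\restriction}\Delta_{i+1}$, then $r^{(n_i)}$ is not $\varphi_i$-linked to any type based on $\emptyset$.
\end{itemize}
Start with $r_0=p$ and $\Delta_0=\{x=y\}$. Given $r_i$ and $\Delta_i$, obtain $r_{i+1}$ from Lemma~\ref{thin} with $m>k(\varphi_i)$. Put $s=r_{i+1}^{(n_i)}$. Any type $q(z)$ based on $\emptyset$ is fixed by $G$. If $s$ were $\varphi_i$-linked to $q$, then so would be $m$ pairwise orthogonal conjugates of $s$, contrary to Lemma~\ref{few}.

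So for each such $q$ there are formulas $\theta_q\in s$ and $\chi_q\in q$ whose conjunction decides $\varphi_i$. The types in $z$ that are based on $\emptyset$ form a compact set, so finitely many of the $\chi_q$ cover them. Let $\theta\in s$ be the conjunction of the corresponding $\theta_q$. No type containing $\theta$ is $\varphi_i$-linked to a type based on $\emptyset$.

Whether $\theta\in r^{(n_i)}$ is computed by eliminating $x_{n_i},\dots,x_1$ in turn, each time using the definition of $r$ for a single formula. Carry out this computation for $r_{i+1}$, and put the finitely many formulas that it uses into $\Delta_{i+1}$. Then $r{\restriction}\Delta_{i+1}=r_{i+1}{\restriction}\Delta_{i+1}$ implies $\theta\in r^{(n_i)}$, which gives $(*)_i$. Add to $\Delta_{i+1}$ also the members of $\Delta_i$ and the $i$-th formula $\psi(x;y)$.

Now $r=\bigcup_i r_i{\restriction}\Delta_i$ is a complete global type. It is nonalgebraic because it agrees with $p$ on $x=y$. By the conditions $(*)_i$, it contradicts Lemma~\ref{detect}.
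\end{proof}

\begin{Remark}\label{other}
An nmd theory of any cardinality is strongly nmd if it is superstable or one-based. In both cases every nonzero $[p]$ lies above a nonzero element fixed by $G$, which suffices.

If $T$ is superstable, then $p$ dominates a regular type $r$. Nonorthogonal regular types have the same support, and $r$ is nonorthogonal to all of its $G$-conjugates, as in the proof of \cite[Lemma~3.3]{GL2}.

If $T$ is one-based, take an a-model $M$ and dependent tuples $c\models p|M$ and $z$, with $z$ independent from $M$ over $\emptyset$. The canonical base of $\stp(z/Mc)$ contains some $e\notin M$, and $e\in\acl(z)\cap\acl(Mc)$. So $\tp(e/M)$ is nonalgebraic, is based on $\emptyset$, and has support below $[p]$.
\end{Remark}

\section{a-saturated models of non-multidimensional theories}

We now attach to each a-model a cardinal-valued partition of $\B$, and show that it determines the model.

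\begin{Definition}
For an a-model $N$ and a cardinal $\mu\ge\kappa$, put
\[
s_\mu(N)=\bigvee\{[q]:q\in S(N),\ \dim(q,N)\ge\mu\},\qquad d_N(\mu)=s_\mu(N)-s_{\mu^+}(N).
\]
A nonalgebraic $q\in S(N)$ is \emph{$\mu$-homogeneous in $N$} if $[q]\le d_N(\mu)$, and \emph{homogeneous} if this holds for some $\mu$. A \emph{partition} is a family $\Gamma$ of pairwise orthogonal nonalgebraic types with $[\Gamma]=1$.
\end{Definition}

Clearly $s_\mu(\sigma N)=\sigma s_\mu(N)$ for $\sigma\in\Aut(\C)$, and $M\preceq N$ implies $s_\mu(M)\le s_\mu(N)$.

\begin{Lemma}\label{dims}
Let $N$ be an a-model, let $q\in S(N)$ be nonalgebraic, and let $\mu\ge\kappa$.
\begin{enumerate}
\item $[q]\le s_\mu(N)$ if and only if $\dim(q,N)\ge\mu$.
\item $[q]\wedge s_{\mu^+}(N)=0$ if and only if $q$ is spanned in $N$ by a set of size at most $\mu$.
\item There is a partition $\Gamma\subseteq S(N)$ consisting of homogeneous types.
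\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{room}.

In (2), the implication from right to left is Lemma~\ref{span}(1). For the converse, let $\Y$ be as in Lemma~\ref{span}. If $[q]\not\le[\Y]$, then Lemma~\ref{pull} gives $r\in S(N)$ with $0\ne[r]\le[q]-[\Y]$. Since $[r]$ is disjoint from $s_{\mu^+}(N)$, we have $\dim(r,N)\le\mu$, which contradicts Lemma~\ref{span}(2). So $[q]\le[\Y]$, and $q\in\Y$ by Lemma~\ref{span}(3).

For (3), let $\Gamma\subseteq S(N)$ be a maximal family of pairwise orthogonal homogeneous types. Suppose that $[\Gamma]\ne1$. By nmd, $[p]\not\le[\Gamma]$ for some $p$ based on $\emptyset$. Lemma~\ref{pull} gives a nonalgebraic $p'\in S(N)\cap\Gamma^\perp$. Let $\nu=\dim(p',N)$. By (1), $[p']\le s_\nu(N)$ and $[p']\not\le s_{\nu^+}(N)$. Lemma~\ref{pull} now gives a $\nu$-homogeneous type below $p'$, contradicting maximality.
\end{proof}

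By (3), the elements $d_N(\mu)$ are pairwise disjoint with join $1$, and $s_\mu(N)=\bigvee_{\nu\ge\mu}d_N(\nu)$.

\begin{Definition}
A \emph{frame} for an a-model $N$ consists of an a-model $M_0\preceq N$, a partition $\Gamma\subseteq S(M_0)$, and cardinals $(\mu_q:q\in\Gamma)$. We require that each $q\in\Gamma$ is $\mu_q$-homogeneous in $N$, and that $N$ contains a Morley sequence of length $\mu_q$ in $q$ over $M_0$.
\end{Definition}

\begin{Proposition}\label{frame}
Two a-models with a common frame are isomorphic.
\end{Proposition}

\begin{proof}
Let $(M_0,\Gamma,(\mu_q))$ be a frame for $N$. By Lemma~\ref{dims}(2) and Proposition~\ref{basis}, for each $q\in\Gamma$ there is a Morley sequence $I_q\subseteq N$ in $q$ over $M_0$, of size $\mu_q$, such that $M_0I_q$ spans $q$ in $N$. By orthogonality, $I=\bigcup_qI_q$ is independent over $M_0$.

We claim that no proper a-submodel $M'$ of $N$ contains $M_0I$. Indeed, for $c\in N\setminus M'$ the type $\tp(c/M')$ is nonorthogonal to some $q\in\Gamma$. So some realization of $q|M'$ forks with $c$ over $M'$, although $M_0I_q$ spans $q$. This proves the claim. In particular $N=M_0[I]$.

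If $N'$ has the same frame, define $I'$ in the same way. Bijections $I_q\to I'_q$ give an elementary map from $M_0I$ onto $M_0I'$. It extends to an embedding $N\to N'$, which is onto by the claim for $N'$.
\end{proof}

To find frames we use an analogue of the low substructures of \cite{GL2}. Fix a model $P$ that is a-prime over $\acl(\emptyset)$. Every a-model is a-atomic over $\acl(\emptyset)$. Also, an indiscernible set of size $\kappa^+$ becomes a Morley sequence after a small subset is moved into the base. So by Fact~\ref{facts}(5), an a-model $N$ is a-prime over $\acl(\emptyset)$ if and only if $s_{\kappa^+}(N)=0$.

Applying Lemma~\ref{dims}(2) to all $q^{(n)}$, we find for each $q\in S(P)$ a set $X_q\subseteq P$ of size at most $\kappa$ such that
\begin{equation}\label{low}
\text{every Morley sequence in $q$ over $X_q$ is a Morley sequence over $P$.}
\end{equation}

\begin{Lemma}\label{build}
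Let $\Gamma\subseteq S(P)$ be a partition. For $q\in\Gamma$, let $I_q$ be a Morley sequence in $q$ over $P$ of length $\mu_q\ge\kappa$. Then each $q\in\Gamma$ is $\mu_q$-homogeneous in $N=P[\bigcup_qI_q]$.
\end{Lemma}

\begin{proof}
Certainly $\dim(q,N)\ge\mu_q$. If $b\models q|X_qI_q$, then $bI_q$ is a Morley sequence over $P$ by \eqref{low}. By orthogonality $b$ is independent over $P$ from the union of all the $I_{q'}$, and hence from $N$. So $X_qI_q$ spans $q$ in $N$, and Lemma~\ref{dims} applies.
\end{proof}

Fix a partition $\Gamma_0\subseteq S(P)$, and let $P^+$ be the model given by Lemma~\ref{build} with all $\mu_q=\kappa$. Then $s_{\kappa^+}(P^+)=0$, so $P^+$ is a-prime over $\acl(\emptyset)$. Hence every a-model has a $G$-conjugate that contains $P^+$.

\begin{Theorem}\label{classify}
Let $T$ be strongly nmd; for instance, let $T$ be countable and nmd. Two a-models $M$ and $N$ are isomorphic if and only if $d_N=\sigma\circ d_M$ for some $\sigma\in\Aut(\C)$. Moreover, every partition of $1$ in $\B$ indexed by a set of cardinals $\ge\kappa$ is $d_N$ for some a-model $N$.
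\end{Theorem}

\begin{proof}
An isomorphism extends to an automorphism of $\C$, which gives one direction. For the other, replace $M$ by $\sigma(M)$, so that $d_M=d_N$. Since $G$ acts trivially on $\B$, we may replace each model by a $G$-conjugate and assume that both contain $P^+$.

Every type has a $G$-conjugate based on $P$, and this conjugate has the same support. So by Lemma~\ref{dims}(3) there is a partition $\Gamma\subseteq S(P)$ such that each $q\in\Gamma$ is $\mu_q$-homogeneous, for the same $\mu_q$, in both $M$ and $N$. We check that $(P,\Gamma,(\mu_q))$ is a frame for $N$; the argument for $M$ is the same.

If $\mu_q>\kappa$, then $N$ contains a Morley sequence of length $\mu_q$ in $q$ over $X_q$, and hence over $P$ by \eqref{low}. Suppose that $\mu_q=\kappa$. Each member of $\Gamma_0$ has room over $P$ in $N$, because $P^+\subseteq N$. By Lemma~\ref{room} so does $q$, and this gives a Morley sequence of length $\kappa$ over $P$. Now Proposition~\ref{frame} yields $M\cong N$.

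For the last statement, refine the given partition by a partition $\Gamma\subseteq S(P)$, and apply Lemma~\ref{build}.
\end{proof}

With more saturation, frames can be found without any invariance.

\begin{Corollary}\label{same}
Let $M\preceq N$ be a-models with $d_M=d_N$. If $T$ is strongly nmd, or if $M$ is $(2^{|T|})^+$-saturated, then $M\cong N$.
\end{Corollary}

\begin{proof}
The first case follows from Theorem~\ref{classify}. In the second, let $\Gamma\subseteq S(M)$ be a partition into homogeneous types. By Lemma~\ref{cc}, there is an a-model $M_0\preceq M$ of size at most $2^{|T|}$ with $\Gamma\subseteq S(M_0)$. For $q\in\Gamma$, the cardinal $\mu_q=\dim(q,M)$ exceeds $|M_0|$. So $M$ contains a Morley sequence of length $\mu_q$ in $q$ over $M_0$. Thus $(M_0,\Gamma,(\mu_q))$ is a frame for both $M$ and $N$.
\end{proof}

\section{The SB property for a-saturated models}

We return to an arbitrary stable theory. As noted in \cite{GL2}, a nonalgebraic type orthogonal to $\emptyset$ is nomadic: it is orthogonal to its independent conjugates, and one can shift along a Morley sequence of these. So a theory without nomadic types is nmd.

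\begin{Proposition}\label{recur}
Suppose that $T$ has no nomadic types. Let $M$ and $N$ be bi-embeddable a-models. If $T$ is strongly nmd, or if $M$ is $(2^{|T|})^+$-saturated, then $M\cong N$.
\end{Proposition}

\begin{proof}
We may assume that $h(N)\preceq M\preceq N$ for some $h\in\Aut(\C)$. Fix $\mu\ge\kappa$ and put $s=s_\mu(N)$. Then
\[
h(s)\le s_\mu(M)\le s.
\]
Let $t=s-h(s)$. For $n\ge1$ we have $h^n(t)\le h^n(s)\le h(s)$, so $h^n(t)\wedge t=0$. Any nonalgebraic type with support below $t$ would therefore be nomadic. So $t=0$, and $s_\mu(M)=s_\mu(N)$. As $\mu$ was arbitrary, Corollary~\ref{same} applies.
\end{proof}

For regular nomadic types, the converse is due to Goodrick \cite{Goo}; see also \cite[Theorem~4.8]{GL1}. We use the same kind of models, but must distinguish them without regularity.

\begin{Proposition}\label{fail}
If $T$ has a nomadic type, then for every $\lambda$ there are arbitrarily large families of $\lambda$-saturated a-models that are pairwise bi-embeddable and pairwise nonisomorphic.
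\end{Proposition}

\begin{proof}
For this proof, replace $\kappa$ by a regular cardinal greater than $\lambda+|T|$. Let $p$ be nomadic via $f$; we may assume that it is a type of a finite tuple. The types $p_n=f^n(p)$, for $n<\omega$, are pairwise orthogonal. Choose an a-model $M$ with $f(M)=M$ and $p\in S(M)$, and fix a cardinal $\mu>|M|$.

For each cardinal $\theta$ with $|M|<\theta<\mu$, let $N_\theta=M[I^\theta]$, where $I^\theta=\bigcup_nI^\theta_n$. Here $I^\theta_n$ is a Morley sequence in $p_n$ over $M$, of length $\theta$ if $n=0$ and of length $\mu$ otherwise. For any $\theta$ and $\theta'$, the map $f{\restriction}M$ extends to an elementary map sending each $I^\theta_n$ into $I^{\theta'}_{n+1}$. So $N_\theta$ embeds in $N_{\theta'}$.

Suppose that $\theta<\theta'$ and $N_\theta\cong N_{\theta'}$. By orthogonality and domination, $MI^\theta_0$ spans $p_0$ in $N_\theta$. So the image $r$ of $p_0$ is spanned in $N_{\theta'}$ by a set of size $\theta$, and $\dim(r,N_{\theta'})\ge\theta$. Every $p_n$ has dimension greater than $\theta$ in $N_{\theta'}$, so $r\perp p_n$ by Lemma~\ref{span}(1).

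Write $I=I^{\theta'}$. Choose a small $B\subseteq N_{\theta'}$ on which $r$ is based, and a small $I'\subseteq I$ with $B\ind_{MI'}I$. Since $\theta>|M|$, the model $N_{\theta'}$ contains a Morley sequence $K$ of length $\theta$ in $r$ over $MBI'$. The set $I\setminus I'$ realizes a product of the $p_n$ over $MBI'$. So $K$ is a Morley sequence over $MBI$, and in particular it is indiscernible over $MI$. As $\theta>\kappa$, this contradicts Fact~\ref{facts}(5).
\end{proof}

\begin{Theorem}\label{main}
Let $T$ be a stable theory that is countable, or superstable, or one-based. The following are equivalent:
\begin{enumerate}
\item the a-saturated models of $T$ have the SB property;
\item every family of pairwise bi-embeddable, pairwise nonisomorphic a-saturated models of $T$ is finite;
\item $T$ has no nomadic types.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{fail}. If (3) holds then $T$ is nmd, and so is strongly nmd by Theorem~\ref{strong} or Remark~\ref{other}. Proposition~\ref{recur} then gives (1).
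\end{proof}

\begin{Theorem}\label{main2}
Let $T$ be any complete theory, not necessarily stable, and let $\lambda$ be an uncountable cardinal. If $T$ is uncountable, assume that $\lambda>2^{|T|}$. The following are equivalent:
\begin{enumerate}
\item the $\lambda$-saturated models of $T$ have the SB property;
\item every family of pairwise bi-embeddable, pairwise nonisomorphic $\lambda$-saturated models of $T$ is finite;
\item $T$ is stable and has no nomadic types.
\end{enumerate}
\end{Theorem}

\begin{proof}
Again (1) implies (2), and (2) implies (3) by Theorem~\ref{unstable} and Proposition~\ref{fail}. Assume (3). Since $\lambda>|T|$, every $\lambda$-saturated model is an a-model. So (1) follows from Theorem~\ref{main} if $T$ is countable, and from Proposition~\ref{recur} otherwise.
\end{proof}

\begin{Remark}
For countable strictly stable $T$, the degree of saturation cannot be lowered. The SB property always fails for models that realize all strong types over finite sets, by a familiar chain argument (compare \cite{Goo,ABC}).

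Choose $c$ and finite tuples $\bar a=(a_n)_{n<\omega}$ such that $c$ forks with $a_n$ over $a_{<n}$ for each $n$. Build an increasing chain of saturated models $M_n$ of size $2^{\aleph_0}$, with $a_{<n}\subseteq M_n$ and $M_n\ind_{a_{<n}}c\bar a$. The union realizes all strong types over finite sets and is bi-embeddable with $M_0$. It omits $\tp(c/\bar a)$, so it is not isomorphic to $M_0$.
\end{Remark}

\section{The eventual SB property for saturated models}

Goodrick and Laskowski proved that some expansion of $T$ by constants has the SB property for all of its models if and only if $T$ is superstable and nmd \cite[Theorem~4.2]{GL2}. For saturated models, stability takes the place of superstability, and there is a canonical choice of constants.

\begin{Theorem}\label{eventual}
Let $T$ and $\lambda$ be as in Theorem~\ref{main2}. The following are equivalent:
\begin{enumerate}
\item in some expansion of $T$ by constants, the $\lambda$-saturated models have the SB property;
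\item in the expansion of $T$ by constants for $\acl^{eq}(\emptyset)$, the $\lambda$-saturated models have the SB property;
\item $T$ is stable and nmd.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (2) implies (1). If $T$ is unstable, then so is every expansion by constants. If $T$ is stable and multidimensional, then it has arbitrarily large families of pairwise orthogonal nonalgebraic types. By Lemma~\ref{cc}, every expansion by constants is then multidimensional, and so has a nomadic type. Hence (1) implies (3) by Theorem~\ref{unstable} and Proposition~\ref{fail}.

Assume (3), and suppose that a type $p$ of a finite tuple is nomadic via some $f\in G$. By Lemma~\ref{detect}, some $p^{(n)}$ is $\varphi$-linked to a type $q$ based on $\emptyset$. Since $f$ fixes $q$, all of the pairwise orthogonal types $f^i(p)^{(n)}$ are $\varphi$-linked to $q$. This contradicts Lemma~\ref{few}. So the expansion in (2) has no nomadic types. It has the same cardinality as $T$, so Theorem~\ref{main2} gives (2).
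\end{proof}

In the proof of Theorem~\ref{main}, countability was used only to list the formulas in Theorem~\ref{strong}. A positive answer to the following question would therefore extend Theorem~\ref{main} to all stable theories.

\begin{Question}\label{question}
Is every stable nmd theory in an uncountable language strongly nmd?
\end{Question}

\end{document}
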